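# Gabor frames with B-splines at transcendental density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B_N$ be the cardinal B-spline of order $N$, where $N$ is a prime or twice a prime. This covers all orders from 2 to 7, in particular the cubic B-spline. For transcendental $ab$ we show that $B_N$ generates a Gabor frame over $a\mathbb Z\times b\mathbb Z$ if and only if $ab<1$, $a<N$ and $b\notin\{2,3,\dots\}$. More generally, a counterexample to the frame set conjecture with irrational $ab$ must have both coordinates algebraic. Hence every curve of counterexamples lies on a hyperbola of rational density. For the remaining orders we confine the possible exceptions to explicit curves.

## 1. Introduction

For $g\in L^2(\mathbb R)$ and $a,b>0$, the Gabor system $\mathcal G(g,a,b)$ consists of the functions $g_{j,l}(t)=e^{2\pi i blt}g(t-aj)$, $j,l\in\mathbb Z$. It is a frame if
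$$\sum_{j,l}|\langle f,g_{j,l}\rangle|^2\asymp\|f\|_2^2\qquad\text{for all } f\in L^2(\mathbb R).$$
The pairs $(a,b)$ with this property form the *frame set* $\mathcal F(g)$.

The frame set is now known for all continuous integrable totally positive functions [8] and for the first Hermite function [9]. We consider the B-splines
$$B_N=\chi_{(0,1)}*\dots*\chi_{(0,1)}\qquad(N\ge 2\text{ factors}).$$
The classical obstructions, collected in [11], show that
$$\mathcal F(B_N)\subseteq\Omega_N:=\{(a,b):\ ab<1,\ a<N,\ b\notin\{2,3,\dots\}\}. \tag{1.1}$$
Gröchenig [11] conjectured that equality holds.

For $b=1$ the frame property is a sampling problem in a shift-invariant spline space, and it can be decided with the Schoenberg–Whitney conditions [2, 16]. Gröchenig and Shafkulovska [14] carried this approach over to periodic exponential B-splines. For $b>1$ the relevant shifts of $B_N$ are closer together than its knots, and the collocation matrices are no longer totally positive in general.

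In that range the conjecture is false. Lemvig and Nielsen [18] found arcs of counterexamples on every hyperbola $ab=r<1$ with rational $r$, and further obstructions appear in [10, 12, 17]. Positive results cover particular regions [3, 6, 16, 18]. For $B_2$, the hyperbolas $ab=1/q$ are completely understood [15, 20].

All these counterexamples have rational density, which leaves the question whether the conjecture is correct for irrational $ab$. For the box function $B_1$ there are obstructions at irrational density as well, and they arise from integer relations between $1$, $a$ and $1/b$ [7]. On the other hand, Belov and Kulikov [4] gave sufficient conditions under which a compactly supported window generates a frame at all admissible irrational densities. Their conditions cannot hold for $B_N$, since they would also give frames for $b=2$.

**Contributions.** Our main result is the following.

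**Theorem 1.1.** *Let $N$ be a prime or twice a prime, and let $(a,b)\in\Omega_N$. If $ab$ is irrational and at least one of $a,b$ is transcendental, then $\mathcal G(B_N,a,b)$ is a frame.*

This determines the frame set on all but countably many hyperbolas. It also shows that the known hyperbolic slits are the only possible type of curve in $\Omega_N\setminus\mathcal F(B_N)$.

**Corollary 1.2.** *Let $N$ be a prime or twice a prime.*

1. *If $ab$ is transcendental, then $\mathcal G(B_N,a,b)$ is a frame if and only if $(a,b)\in\Omega_N$.*
2. *Every connected component of $\Omega_N\setminus\mathcal F(B_N)$ is a point or an arc of a hyperbola $ab=r$ with $r\in\mathbb Q$.*

For irrational $ab$, call $(a,b)$ *resonant* if
$$\nu b=q-p\,ab\qquad\text{for some integers } p,q \text{ and } 1\le\nu\le N. \tag{1.2}$$
We always take $\nu$ minimal, and then $p$ and $q$ are unique. The resonant parameters fill a dense family of curves and are the main difficulty in Theorem 1.1. For arbitrary order we exclude some of them.

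**Theorem 1.3.** *Let $N\ge3$ and $(a,b)\in\Omega_N\setminus\mathcal F(B_N)$ with $ab$ irrational. Then $b>1$ and $(a,b)$ is resonant. If $ab$ is transcendental, then also*
$$\nu<N/2\qquad\text{and}\qquad 0<|p|(1-ab)<1.$$

We do not settle the irrational case completely. Section 5 describes what remains open.

**Methods.** As in [4, 5], irrational density allows us to deduce the frame property from a single injective finite section of the pre-Gramian matrix. If no such section exists, the pre-Gramian has a nonzero kernel over a field of rational functions. We study how this kernel changes when a sampling point crosses a knot. In the resonant case several knots are crossed at once, and their effects might cancel.

When $ab$ is transcendental, we may replace it by $1$ in the matrix entries, keep the shape of the matrix, and reduce modulo a prime. The first step makes many consecutive pivots vanish at the same point. The second removes all but two or three knots. A pole count then rules out cancellation. The reduction resembles the proof of Chebotarev's theorem on Fourier minors in [21], and following poles through a recurrence is a standard technique for difference equations [1].

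Section 2 introduces the matrices and their kernels. Section 3 treats nonresonant parameters. Section 4 treats resonant parameters and proves the theorems. Section 5 discusses the scope of the method, and the Appendix covers $b\le1$.

## 2. Gabor frames and band matrices

### 2.1. The pre-Gramian

Put $\alpha=ab$ and
$$P_x(j,k)=B_N\Big(\frac{x+\alpha j-k}{b}\Big),\qquad x\in\mathbb R,\quad j,k\in\mathbb Z.$$
By the criterion of Ron and Shen [19], $\mathcal G(B_N,a,b)$ is a frame if and only if $\|P_xc\|_2\asymp\|c\|_2$ on $\ell^2(\mathbb Z)$, uniformly for almost all $x$. The following consequence is of a well-known type, cf. [13].

**Lemma 2.1.** *If every $P_x$ is injective on $\ell^\infty(\mathbb Z)$, then $\mathcal G(B_N,a,b)$ is a frame.*

*Proof.* There is a constant $C$ such that $\|c\|_\infty\le C\|P_xc\|_\infty$ for all $x$ and $c$. Otherwise there are $x_n$ and $c^n$ with $\|c^n\|_\infty=1$ and $\|P_{x_n}c^n\|_\infty\to0$. After shifting columns and rows we have $|c^n_0|\ge1/2$ and $x_n\in[0,\alpha]$. A pointwise limit along a subsequence contradicts injectivity.

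Fix $k_0$. Multiply row $j$ by $e^{-\delta|x+\alpha j-k_0|}$ and column $k$ by $e^{\delta|k-k_0|}$. Since $P_x$ is supported in $0<x+\alpha j-k<Nb$, this changes $P_x$ by $O(\delta)$ in the $\ell^\infty$ operator norm, uniformly in $x$ and $k_0$. For small $\delta>0$ we obtain
$$|c_{k_0}|\le 2C\sup_j e^{-\delta|x+\alpha j-k_0|}\,|(P_xc)_j|.$$
Squaring and summing over $k_0$ gives the lower bound on $\ell^2$. The upper bound follows from Schur's test. ∎

By Proposition 6.2 in the Appendix, every $(a,b)\in\Omega_N$ with $b\le1$ gives a frame. In the rest of Sections 2–4 we therefore assume:

> $(a,b)\in\Omega_N$, $b>1$, $\alpha$ is irrational, and $\mathcal G(B_N,a,b)$ is not a frame.

### 2.2. Polynomial matrices

Write $\eta=1-\alpha$, $t_j=x+\alpha j$ and $\varepsilon_n=(-1)^n\binom Nn$. Then
$$(N-1)!\,b^{N-1}P_x(j,k)=\sum_{n=0}^N\varepsilon_n(t_j-k-nb)_+^{N-1}.$$

A *specialization* is a ring homomorphism $\varphi:\mathbb Z[\alpha,b]\to F$ into an algebraically closed field. Put $A=\varphi(\alpha)$ and $B=\varphi(b)$, and define a matrix over $F[z]$ by
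$$G_x(j,k)=\sum_{\substack{0\le n\le N\\ nb<t_j-k}}\varepsilon_n\,(z+Aj-k-nB)^{N-1}. \tag{2.1}$$
The range of summation depends on the real numbers $x,\alpha,b$ and not on $\varphi$. For the inclusion into $\mathbb C$, the substitution $z=x$ turns $G_x$ into a nonzero multiple of $P_x$.

Define $G_{x+}$ in the same way, with $\le$ in place of $<$. Any finitely many rows of $G_x$ agree with those of $G_y$ for $y$ slightly smaller than $x$. Any finitely many rows of $G_{x+}$ agree with those of $G_y$ for $y$ slightly larger than $x$. Definitions and statements about finitely many rows therefore carry over from the matrices $G_x$ to the matrices $G_{x+}$.

The full sum over $0\le n\le N$ in (2.1) vanishes. Thus row $j$ of $G_x$ is supported in
$$I_j=[t_j-Nb,\ t_j)\cap\mathbb Z.$$
Let $\kappa_j=\max I_j$. Since $b>1$, the first and last entries of the row are
$$-\varepsilon_N(z+Aj-\min I_j-NB)^{N-1}\qquad\text{and}\qquad(z+Aj-\kappa_j)^{N-1}.$$
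Both are nonzero. The endpoints of $I_j$ increase by at most one from each row to the next. This gives *unique continuation*: a sequence that vanishes on $I_{j-1}$ or on $I_{j+1}$, and is annihilated by row $j$, vanishes on $I_j$.

The matrices are covariant:
$$G_{x+\alpha j_0-k_0}(j,k)=G_x(j+j_0,k+k_0)\big|_{z\mapsto z-Aj_0+k_0}. \tag{2.2}$$

Let $V_x$ and $V_{x+}$ be the kernels of $G_x$ and $G_{x+}$ in $F(z)^{\mathbb Z}$. A *section* consists of finitely many consecutive rows, restricted to the union of their sets $I_j$.

**Lemma 2.2.** *Fix a specialization, and let $r$ be the smallest dimension of the kernel of a section of any $G_x$. Then $r\ge1$. Call a section determining if its kernel has dimension $r$.*

*Each $G_x$ and each $G_{x+}$ contains determining sections arbitrarily far out in both directions. Restriction maps its kernel bijectively onto the kernel of any of its determining sections.*

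*Proof.* By Lemma 2.1, $P_{x_0}c=0$ for some $x_0$ and some $c\ne0$.

First let $\varphi$ be the inclusion into $\mathbb C$, and suppose that some section is injective over $\mathbb C(z)$. One of its maximal minors is a nonzero polynomial. The corresponding section of $P_y$ is then injective for all $y$ in an open interval. This interval contains a point $y=x_0+\alpha j_0-k_0$. The matrix $P_y$ annihilates a shift of $c$, which must vanish on the columns of the section.

Since $B_N>0$ on $(0,N)$, each further row of $P_y$, in either direction, introduces at most one new unknown, and its coefficient is positive. Every unknown occurs in some row. Hence $c=0$, a contradiction.

So no section has full column rank. This is expressed by the vanishing of minors in $\mathbb Z[\alpha,b][z]$ and remains true under every specialization. Therefore $r\ge1$.

A determining section occurs in $G_y$ for all $y$ in an open interval. Both half-orbits of an irrational rotation are dense, so (2.2) produces determining sections arbitrarily far out in every $G_x$ and $G_{x+}$. If a section contains a determining one, then restriction between their kernels is injective by unique continuation. It is bijective by the minimality of $r$. Exhausting $\mathbb Z$ proves the last assertion. ∎

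We record two consequences.

- **Extension.** A sequence annihilated by all rows $i\le j$, or by all rows $i\ge j$, agrees on the columns of these rows with a unique element of the kernel.
- **Local constancy.** Let $W\subset\mathbb Z$ be finite. Then $V_y|_W=V_x|_W$ for $y$ slightly smaller than $x$, and $V_y|_W=V_{x+}|_W$ for $y$ slightly larger than $x$.

### 2.3. Crossing a knot

The matrices $G_{x+}$ and $G_x$ differ only at positions $(j,k)$ with
$$x+\alpha j-k=nb\qquad\text{for some } n\in\{0,\dots,N\}. \tag{2.3}$$
For each knot $n$ there is at most one such position. At all of them $\alpha j-k-nb$ has the same value $-x$. Hence
$$G_{x+}-G_x=w_xE_x,\qquad w_x=(z+Aj-k-nB)^{N-1},$$
where $E_x$ has the entry $\varepsilon_n$ at each position (2.3) and zeros elsewhere. If there is no such position, we set $w_x=1$.

Call row $j$ *active at $x$* if $(E_xc)_j\ne0$ for some $c\in V_{x+}$. This notion is invariant under the shifts (2.2).

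For $c\in V_{x+}$, let $c^-$ be the element of $V_x$ that agrees with $c$ far to the left. By Lemma 2.2, the map $c\mapsto c^-$ is a bijection. The sequence
$$e=\frac{c^--c}{w_x}\qquad\text{satisfies}\qquad G_xe=E_xc. \tag{2.4}$$
Unique continuation gives the following facts, in which $I_j$ and $\kappa_j$ refer to $G_x$.

- **(L)** If no row $i\le j$ is active, then $c^-_k=c_k$ for all $k\le\kappa_j$.
- **(R)** If no row $i\ge j$ is active, then the bijection $V_{x+}\to V_x$ defined by agreement far to the right preserves all entries on $I_j$.

In particular, suppose that $j$ is the first active row and $(E_xc)_j\ne0$. Then (L) and (2.4) show that
$$\kappa_j>\kappa_{j-1},\qquad e_k=0\ \text{ for } k<\kappa_j,\qquad e_{\kappa_j}\ne0. \tag{2.5}$$

**Lemma 2.3.** *If $b$ is irrational or $F$ has characteristic zero, then some row is active at some $x$.*

*Proof.* Otherwise $V_x=V_{x+}$ for all $x$. By local constancy, $V_x=V$ does not depend on $x$. Let $c\in V$. We show that $c=0$, which contradicts $r\geq 1$.

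If $b$ is irrational, row $0$ of $E_k$ has the single entry $\varepsilon_0=1$, in column $k$. Thus $c_k=0$ for all $k\in\mathbb Z$.

Now let $b=u/v$ in lowest terms. Then $v\ge2$, since $b>1$ and $(a,b)\in\Omega_N$. Row $0$ of $E_{k+ib}$ gives
$$\sum_{l\geq 0}\varepsilon_{i+lv}\,c_{k-lu}=0,\qquad k\in\mathbb Z,\quad 0\le i<v.$$
The polynomials $Q_i(Y)=\sum_l\varepsilon_{i+lv}Y^l$ have no common zero. Indeed, if $Y$ were one, every $v$-th root $\zeta$ of $Y$ would satisfy
$$(1-\zeta)^N=\sum_i\zeta^iQ_i(Y)=0,$$
which is impossible for $v\ge2$. Bézout's identity now gives $c=0$. ∎

## 3. Nonresonant parameters

Without resonance, the knots are crossed one at a time.

**Proposition 3.1.** *Under the standing assumptions, $(a,b)$ is resonant.*

*Proof.* Suppose not, and use the inclusion into $\mathbb C$. Each $E_x$ has at most one nonzero entry. By Lemma 2.3 and (2.2), row $0$ is active at some $x_0\in(0,1]$. By (2.5), $x_0\le\alpha$.

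We say that a matrix has property (S) if all its rows $j\ge1$ annihilate some sequence $u$ with
$$u_k=0\ \text{ for } k<0,\qquad u_0\ne0.$$
By (2.4) and (2.5), $G_{x_0}$ has (S).

For $0\le x\le x_0$ we have $0\in I_1$. By the extension property, (S) means that some element of the kernel is nonzero at $0$ and vanishes at the negative indices in $I_1$. Hence (S) can be read off from any determining section that contains row $1$. It is therefore constant on small one-sided neighbourhoods.

Let $x$ be the infimum of all $y\in(0,x_0]$ for which $G_y$ has (S). Then $G_{x+}$ has (S), say with the sequence $u$. We cannot have $x=0$, because row $1$ of $G_{0+}$ ends in column $0$ and would force $u_0=0$. So $x>0$, and $G_x$ does not have (S).

On the rows $j\ge1$ we have $G_xu=-w_xE_xu$. Thus the only entry of $E_x$ lies at a position $(j,k)$ with $j\ge1$ and $k\ge0$. Choose $c\in V_{x+}$ that agrees with $u$ at all nonnegative indices. Then
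$$G_x(c^--c)=w_xE_xc=w_xE_xu.$$
By (L), the sequence $c^--c$ vanishes at all indices $\le0$. Hence $u+c^--c$ shows that $G_x$ has (S), a contradiction. ∎

## 4. Resonant parameters via reduction modulo a prime

### 4.1. Blocks of rows

The *phase* of row $j$ is $\theta_j=t_j-\kappa_j\in(0,1]$. Call the row *redundant* if $\kappa_j=\kappa_{j-1}$, or equivalently if $\theta_j>\alpha$. If row $j$ is not redundant, then $\theta_j=\theta_{j-1}-\eta$.

A *block* starts just after a redundant row and ends with the next redundant row. If two rows of one block have distance $s\ge1$, then $(s-1)\eta<\alpha$, that is,
$$s\eta<1. \tag{4.1}$$

By (2.5), the first active row is never redundant. In particular, it never belongs to the knot $n=0$, whose row has phase $1$.

Under (1.2), the knots that occur in one matrix $E_x$ are congruent modulo $\nu$. If $n$ occurs at $(j,k)$ and $n+\nu\le N$, then $n+\nu$ occurs at $(j-p,k-q)$.

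### 4.2. Estimates for the kernel

Now let $\alpha$ be transcendental, and let the characteristic of $F$ not divide $\nu$. Since $\mathbb Z[\alpha,b]$ is contained in the polynomial ring $\mathbb Z[1/\nu][\alpha]$, there is a specialization with
$$A=1,\qquad B=\frac{q-p}{\nu}. \tag{4.2}$$
We use it throughout Sections 4.2 and 4.3, and we assume that
$$N(1-B)^{N-1}\ne1\quad\text{in }F. \tag{4.3}$$
Condition (4.3) holds if the characteristic of $F$ divides $N$. It also holds in characteristic zero for $N\ge3$, because then $1<N<2^{N-1}$, so that $N$ is not the $(N-1)$-th power of a rational number.

Equip $F(z)$ with the non-archimedean absolute value $|f|=2^{-\operatorname{ord}_{z=0}f}$. All entries of $G_x$ have absolute value at most $1$. The next lemma says that a pole created by a vanishing pivot grows until a redundant row detects it.

**Lemma 4.1.** *Suppose that the last entry of row $j$ has absolute value less than $1$, and let $j'$ be the first redundant row after $j$. Let $M\ge0$, and let $e$ be a sequence with*
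$$|e_k|\le M\quad(k\in I_{j+1},\ k<\kappa_j),\qquad |(G_xe)_i|\le M\quad(j<i\le j').$$
*Then $|e_{\kappa_j}|\le M$.*

*Proof.* The hypothesis on row $j$ means that $j-\kappa_j=0$ in $F$. Since $t_{j+1}-\kappa_j<2<2b$, the entry of row $j+1$ in column $\kappa_j$ is
$$(z+1)^{N-1}\qquad\text{or}\qquad(z+1)^{N-1}-N(z+1-B)^{N-1}.$$
By (4.3), it has absolute value $1$.

Suppose that $|e_{\kappa_j}|>M$. Then the sum of the terms of $(G_xe)_{j+1}$ with $k\le\kappa_j$ has absolute value $|e_{\kappa_j}|$. If $j+1=j'$, there are no other terms, and we have a contradiction.

Otherwise there is one more term, namely $z^{N-1}e_{\kappa_j+1}$. It must have absolute value $|e_{\kappa_j}|$, so $|e_{\kappa_j+1}|>|e_{\kappa_j}|$. Now the hypotheses hold and the conclusion fails for row $j+1$, with $|e_{\kappa_j}|$ in place of $M$. After finitely many steps we reach the first case. ∎

**Lemma 4.2.** *At every $x$, the first active row, if there is one, is followed by another active row in the same block.*

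*Proof.* By (2.2), we may assume that the first active row is row $0$ and that $\kappa_0=0$. Its last entry is then $z^{N-1}$. Take $e$ as in (2.5). If no other row of the block were active, Lemma 4.1 with $M=0$ would give $e_0=0$. ∎

**Lemma 4.3.** *For $c$ in $V_x$ or $V_{x+}$, the number $\|c\|=\max_{k\in I_j}|c_k|$ does not depend on $j$. It is attained on every set $I_j\cap I_{j+1}$.*

*Proof.* For every $j$, the value $|c_{\kappa_j}|$ is at most the maximum of $|c_k|$ over the rest of $I_j$. This follows from $(G_xc)_j=0$ if the last entry of the row has absolute value $1$, and from Lemma 4.1 otherwise. Since $I_{j+1}\setminus\{\kappa_{j+1}\}\subseteq I_j$, the maximum over $I_{j+1}$ is attained on $I_j\cap I_{j+1}$. In particular, it does not exceed the maximum over $I_j$.

For the reverse inequality we argue from right to left, using
$$G_x(j,k)=-\sum_{nb\ge t_j-k}\varepsilon_n(z+j-k-nB)^{N-1}.$$
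Let $k=\min I_j$, and suppose that the first entry of row $j$ vanishes at $z=0$, so that $j-k-NB=0$ in $F$. At $z=0$ the entry $G_x(j-1,k)$ then equals $1$ or $1-N(1-B)^{N-1}$. Row $j-1$ either starts in column $k$, or starts in column $k-1$ with the entry $-\varepsilon_Nz^{N-1}$. The first alternative occurs after finitely many steps, because $\alpha<1$. These are the facts used in Lemma 4.1, so its mirror image holds and yields the reverse inequality.

Each step involves only finitely many rows, so the proof also applies to $G_{x+}$. ∎

It follows that the bijections in (L) and (R) are isometries.

**Lemma 4.4.** *If $c\in V_{x+}$ and $\|c\|\le1$, then the sequence $e$ in (2.4) satisfies $|e_k|\le1$ for all $k$.*

*Proof.* The entries of $E_x$ lie in $F$, so all entries of $G_xe$ have absolute value at most $1$. The sequence $e$ vanishes far to the left. Suppose that $|e_k|\le1$ for $k<\kappa_j$. Then $|e_{\kappa_j}|\le1$, by row $j$ if its last entry has absolute value $1$, and by Lemma 4.1 otherwise. ∎

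### 4.3. The reduced kernel

We now evaluate at $z=0$. Put
$$\overline V_x=\{c(0):\ c\in V_x,\ \|c\|\le1\}\subseteq F^{\mathbb Z},$$
and define $\overline V_{x+}$ likewise. By Lemma 4.3, the unit ball of $V_x$ is a free module of rank $r$ over the valuation ring of $F(z)$. Thus $\dim_F\overline V_x=r$, and restriction to $I_j\cap I_{j+1}$ is injective on $\overline V_x$. Local constancy holds for these spaces as well, since the norm can be computed on a determining section.

**Proposition 4.5.** *Assume (4.2), (4.3) and $p\ne0$. Then some residue class modulo $\nu$ contains three knots $n$ with $\varepsilon_n\ne0$ in $F$, forming a set different from $\{0,N/2,N\}$.*

*Proof.* Suppose not. Then at each $x$ at most three rows are active, and three active rows belong to the knots $0,N/2,N$. As $b$ is irrational, each row of $E_x$ has at most one nonzero entry.

**Step 1: An extremal active row.** By Lemma 2.3, active rows exist. Their phases are congruent modulo $1$ to numbers $nb$ with $0\le n\le N$, so only finitely many phases occur. Let $\theta$ be the largest phase of a *first* active row, over all $x$. Then $0<\theta\le\alpha$. By (2.2), row $0$ is the first active row at $x=\theta$. Put
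$$W=[\theta+1-Nb,\ 0]\cap\mathbb Z.$$
For $\theta<x\le\theta+\eta$, row $0$ of $G_x$ has phase $x$, and $W\subseteq I_0\cap I_1$. For $x=\theta+\eta$ we have $W=I_0\cap I_1$.

**Step 2: For $\theta<x\le\theta+\eta$ we have $\overline V_x|_W=\overline V_{x+}|_W$.** This follows from (L) if no row $j\le0$ is active, and from (R) if no row $j\ge1$ is active. So assume that there are active rows of both kinds.

By Lemma 4.2, the first two active rows lie in one block. If the second had index at least $1$, this block would contain rows $0$ and $1$. The first active row would then have phase at least $x>\theta$, contrary to the choice of $\theta$.

Hence there are three active rows. They belong to $0,N/2,N$, so they are equally spaced:
$$j_0-2s<j_0-s\le0<j_0.$$
The knot $0$ cannot belong to the first of them, so it belongs to $j_0$. Thus $x+\alpha j_0-k_0=0$ for some integer $k_0$. By (4.1), $0<\eta j_0\le\eta s<1$. Therefore
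$$k_0-j_0=x-\eta j_0\in(-1,1).$$
It follows that $k_0=j_0$ and $w_x=z^{N-1}$. By Lemma 4.4, $c^-(0)=c(0)$ whenever $\|c\|\le1$. So in this case $\overline V_x=\overline V_{x+}$.

**Step 3: A geometric sequence.** Put $U=\overline V_{\theta+}$ and $U'=\overline V_{(\theta+\eta)+}$. Step 2 and local constancy give
$$U|_W=\overline V_{\theta+\eta}|_W=U'|_W,$$
and this space has dimension $r$.

Since $A=1$, the shift $j_0=k_0=-1$ in (2.2) leaves $z$ unchanged. Hence
$$U'=\{(u_{k-1})_{k\in\mathbb Z}:\ u\in U\}.$$
There is therefore an invertible linear map $\tau:U\to U$ with $(\tau u)_k=u_{k-1}$ for $k\in W$. Let $u$ be an eigenvector. Its eigenvalue $\lambda$ is nonzero, $u|_W\ne0$, and $u_{k-1}=\lambda u_k$ for $k\in W$. Consequently,
$$u_k\ne0\qquad\text{for all integers } k\in[\theta-Nb,\ 0]. \tag{4.4}$$

**Step 4: The contradiction.** Choose $c\in V_{\theta+}$ with $\|c\|=1$ and $c(0)=u$, and define $e$ by (2.4). Row $0$ of $E_\theta$ has a single entry $\varepsilon_n\ne0$. Here $n\ge1$, and the entry lies in column $k=\theta-nb\in[\theta-Nb,0]$.

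By (L), $e$ vanishes at all negative indices. Row $0$ of (2.4) therefore reads
$$z^{N-1}e_0=\varepsilon_nc_k.$$
Lemma 4.4 gives $|e_0|\le1$. Hence $u_k=c_k(0)=0$, contrary to (4.4). ∎

### 4.4. Proofs of the main results

*Proof of Theorem 1.3.* Proposition 6.2 gives $b>1$, and Proposition 3.1 gives resonance.

Let $\alpha$ be transcendental. Use (4.2) with $F=\mathbb C$, so that (4.3) holds because $N\ge3$. By Lemmas 2.3 and 4.2, some block contains two rows that are active at the same $x$. Their distance is a nonzero multiple of $p$, so (4.1) gives $0<|p|\eta<1$.

If $\nu\ge N/2$, the only possible triple of knots in one residue class is $\{0,N/2,N\}$. This contradicts Proposition 4.5. ∎

*Proof of Theorem 1.1.* Suppose that $\mathcal G(B_N,a,b)$ is not a frame. By Propositions 6.2 and 3.1, $b>1$ and (1.2) holds. If $\alpha$ were algebraic, then $b$ and $a=\alpha/b$ would be algebraic too. So $\alpha$ is transcendental.

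**Case $N\ge3$.** Write $N=\ell$ or $N=2\ell$ with $\ell$ prime. Theorem 1.3 gives $p\ne0$ and $\nu<N/2\le\ell$. Thus we may use (4.2) with $F=\overline{\mathbb F}_\ell$, and (4.3) holds. In characteristic $\ell$,
$$\sum_n\varepsilon_nT^n=(1-T)^N=(1-T^\ell)^{N/\ell}.$$
Hence $\varepsilon_n=0$ unless $n\in\{0,N/2,N\}$. This contradicts Proposition 4.5.

**Case $N=2$.** If $\nu=1$, then $p\ne0$, and the same argument applies in characteristic $2$. If $\nu=2$ and $q-p\ne1$, then (4.3) holds over $\mathbb C$, and the proof of Theorem 1.3 gives the contradiction $\nu<1$.

It remains to treat $\nu=2$ and $q-p=1$, where $p\eta=2b-1>1$. Here we use the inclusion into $\mathbb C$ in place of (4.2). By Lemma 2.3 there is a first active row $j$ at some $x$. By (4.1), it is the only active row in its block. Take $e$ as in (2.5) and normalize $e_{\kappa_j}=1$.

The entries of $G_x$ on its band have the form $y$ or $2b-y$, with $y=z+\alpha i-k$. Substitute $z=x-\alpha-\delta$ with small $\delta>0$. Within the block, the last entries of the nonredundant rows become negative, and all other entries on the band become positive. The nonredundant rows after $j$ then force the successive values of $e$ to be positive. The redundant row at the end of the block cannot annihilate such a sequence, a contradiction. ∎

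*Proof of Corollary 1.2.* Part 1 follows from Theorem 1.1 and (1.1).

On a connected subset of $\Omega_N\setminus\mathcal F(B_N)$ the function $ab$ takes no transcendental value, so it is constant. If the constant is irrational, the subset is countable by Theorem 1.1, and hence is a point. Otherwise it is a connected subset of a hyperbola of rational density. ∎

## 5. Discussion of the method

**Comparison with the known obstructions.** Irrationality of $ab$ provides the determining sections in Lemma 2.2, so the argument does not apply to the slits of [17, 18]. The condition $b\notin\{2,3,\dots\}$ enters in Lemma 2.3. Continuity of the window, that is, $N\ge2$, makes the pivot $z^{N-1}$ vanish at $z=0$. Section 4 therefore has no counterpart for the box function, in agreement with [7].

**Example 5.1.** Take the cubic B-spline $B_4$ and the curve $b(1+3a)=5$ with $ab<1$. Here $b=5-3ab$, so all five knots are crossed simultaneously. Modulo $2$ the three interior knots disappear, and $6B_4(t)$ becomes the single piece $t^3$ on $(0,4)$. Theorem 1.1 gives a frame at every point of this curve with transcendental $a$.

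**What remains open.** Two cases with irrational $ab$ are not covered.

- For resonant pairs of algebraic numbers, the specialization (4.2) need not exist.
- For other orders $N$, more knots may survive the reduction, and Step 2 of Proposition 4.5 may fail. At transcendental density this leaves at most the curves in Theorem 1.3.

We know of no counterexample in either case.

## 6. Appendix

For $b\le1$ the Schoenberg–Whitney conditions remain valid, although the shifts of $B_N$ do not share a knot sequence. A related induction on the order is applied to the Zak transform in [15].

**Lemma 6.1.** *Let $N\ge1$, $t_1<\dots<t_n$, and $y_{k+1}-y_k\ge1$ for $1\le k<n$. Then $\det\big(B_N(t_i-y_k)\big)_{i,k}\ge0$. The determinant is positive if $y_k<t_k<y_k+N$ for all $k$.*

*Proof.* If the last condition fails, a zero block forces the determinant to vanish. The configurations that satisfy it form a convex set, and for some of them the matrix is diagonal with positive diagonal. So it suffices to prove invertibility under this condition.

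For $N=1$ the matrix is diagonal. We pass from $N$ to $N+1$ by a second induction on $n$, the case $n=1$ being clear. If the matrix is block triangular, we are done. So we may assume
$$y_{k+1}<t_k<t_{k+1}<y_k+N+1,\qquad 1\le k<n. \tag{6.1}$$

Suppose that the matrix is singular. By induction, its minors of order $n-1$ are nonnegative, and the principal ones are positive. By Cramer's rule it has a null vector $c_k=(-1)^k\gamma_k$ with $\gamma_k\ge0$. No $\gamma_k$ is zero, since deleting row and column $k$ leaves an invertible matrix.

Put $f=\sum_kc_kB_{N+1}(\cdot-y_k)$ and $\gamma_0=\gamma_{n+1}=0$. Then
$$f'=\sum_{k=0}^n(-1)^{k+1}g_k,\qquad g_k=\gamma_kB_N(\cdot-y_k-1)+\gamma_{k+1}B_N(\cdot-y_{k+1}).$$
The function $f$ vanishes at $t_1,\dots,t_n$, and also at $t_0=y_1$ and $t_{n+1}=y_n+N+1$. Hence
$$\det\Big(\int_{t_i}^{t_{i+1}}g_k\Big)_{i,k=0}^n=0.$$

By multilinearity, this determinant is a combination with positive coefficients of integrals of $\det(B_N(s_i-v_k))$ over $s_i\in(t_i,t_{i+1})$. Here $v_0=y_1$, $v_n=y_n+1$, and $v_k\in\{y_k+1,y_{k+1}\}$ otherwise. Every such choice satisfies $v_{k+1}-v_k\ge1$, so all the integrals are nonnegative.

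Choose $v_k=y_{k+1}$ for all $k<n$. By (6.1) and the definition of $t_0$ and $t_{n+1}$, each interval $(t_k,t_{k+1})$ meets $(v_k,v_k+N)$. The corresponding integral is positive, a contradiction. ∎

**Proposition 6.2.** *If $N\ge2$, $b\le1$, $a<N$ and $ab<1$, then $\mathcal G(B_N,a,b)$ is a frame.*

*Proof.* Put $h=1/b\ge1$, and let $f=\sum_kc_kB_N(\cdot-kh)$ vanish on a coset $X$ of $a\mathbb Z$. By Lemma 2.1, it suffices to show that $c=0$.

If $h\ge N$, the open supports of the shifts are disjoint and each of them meets $X$. So $c=0$.

Let $h<N$. Let $t_1$ be the first point of $X$ in $[N,\infty)$, and let $t_{k+1}$ be the first point of $X$ greater than $\max\{t_k,(k+1)h\}$. The offset $t_1-h$ lies in $(0,N)$. At each step the offset $t_k-kh$ either decreases by $h-a>0$ and stays positive, or lands in $(0,a]$. Thus all offsets lie in $(0,N)$, and $t_n-nh\le a<h$ for some $n$.

Only the shifts with $1\le k\le n$ contribute to $f(t_1),\dots,f(t_n)$. Lemma 6.1 gives $c_1=0$. By translation, $c_k=0$ for all $k$. ∎
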